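\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:} }{\hfill$\Box$\medskip}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\TR}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}

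\title{Levinson's theorem for periodic lattice operators\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levinson's theorem is proved for every periodic tight-binding Hamiltonian with exponentially decaying hopping and every finite range perturbation. Nothing is assumed about the dimension, the number of bands, their critical points, the embedded eigenvalues or the threshold singularities. Each threshold resonance enters with a rational weight, which is computed for non-degenerate bands in dimension $d\geq2$. For exponentially decaying perturbations the theorem can fail, and the periodic Hamiltonians for which it always holds are characterized. For a Morse band in dimension $d\geq 3$ it holds for all potentials of order $|x|^{-\beta}$ with $\beta>d$, and this exponent is sharp.
\end{abstract}

\section{Introduction}

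This paper studies the relation between bound states and the scattering phase for a Hamiltonian $H=H_0+V$ on $\ell^2(\ZM^d,\CM^L)$, where $H_0$ is periodic and $V$ is a localized self-adjoint perturbation. The only standing assumption on $H_0$ is that its hopping amplitudes decay exponentially. Its Fourier transform is then a real analytic function $h(k)$ on $\TM^d$ with values in the Hermitian $L\times L$ matrices. Both $d\geq1$ and $L\geq1$ are arbitrary. The bands may cross, may be flat and may have degenerate critical points.

\subsection{Main results}

Let $N$ be the number of eigenvalues of $H$, embedded ones included, and let $\TR(T)$ be the total time delay. For finite range $V$, Bellissard and Schulz-Baldes \cite[Theorem~5]{BS} proved that $\frac1{2\pi}\TR(T)+N$ equals $-\frac12$ times the number of band edge resonances. They assume that $d\geq3$, that there is a single band given by a Morse function with only two local extrema, and that embedded eigenvalues are generic and avoid the critical values. For $d=3$ the threshold singularities have to be simple resonances at isotropic extrema, and for $d=4$ they are excluded. All of these hypotheses are removed here. The results are as follows.

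\begin{itemize}
\item For every $H_0$ and every finite range $V$ the time delay is integrable and
\begin{equation}\label{eq-Lev}
\frac1{2\pi}\,\TR(T)\;+\;N\;=\;-\sum_{\tau\in\Tt}\bigl(\rho_\tau(H)-\rho_\tau(H_0)\bigr)\,,
\end{equation}
see Theorem~\ref{theo-finite}, which also specifies how to count when infinitely many states are present. The finite set $\Tt$ of thresholds depends only on $H_0$. The number $\rho_\tau$ counts the resonances at $\tau$, each with a weight that measures how well it is approximated by square summable quasi-modes. The weights are rational, and every rational number in $(0,1)$ occurs (Example~\ref{exam-frac}).

\item Call $H_0$ of finite type if, at each energy, its Green function diverges only because of finitely many quasi-momenta. In that case \eqref{eq-Lev} holds for all $V$ with sufficiently fast polynomial decay. In every other case it fails for one of the two potentials $\pm e^{-|x|}$ (Theorem~\ref{theo-type}).

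\item Let $d\geq2$ and suppose that the bands have only non-degenerate critical points and conical crossings. Then
\begin{equation}\label{eq-Morse}
\frac1{2\pi}\,\TR(T)\;+\;N\;=\;-\,c_d\sum_{\tau}m_\tau\,,
\qquad c_2=c_4=1\,,\quad c_3=\tfrac12\,,\quad c_d=0\;\text{ for }d\geq5\,.
\end{equation}
Here $m_\tau$ is the number of solutions of $H\psi=\tau\psi$ with integrable Fourier transform, modulo eigenvectors (Theorem~\ref{theo-nondeg}). This includes the case $d=2$ left open in \cite{BS}.

\item For a single Morse band and $d\geq3$, formula \eqref{eq-Morse} holds for all potentials $V(x)=O(|x|^{-\beta})$ with $\beta>d$, the total time delay being read as the increment of the scattering phase (Theorem~\ref{theo-sharp}). For $\beta=d$ that phase need not exist.
\end{itemize}

Two limitations should be stated. Outside the setting of the last item, the decay rate required of $V$ is not optimized. Moreover, \cite{BS} also expresses the wave operators through a dilation operator and obtains Levinson's theorem as an index theorem in the sense of \cite{KR}. That representation is not extended here.

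Much is known for particular models. One-dimensional discrete systems are treated in \cite{HKS}, and a quasi-one-dimensional model with embedded thresholds in \cite{APRR,NPR}. For the discrete Laplacian, resonances at saddle points are excluded in \cite{NT} under a decay condition, and resolvent expansions at all thresholds in dimensions $2$ and $3$ are derived in \cite{CHY2,CHY3}. The constants $c_d$ are those known from $\RM^d$, the value $c_2=1$ being due to \cite{BGDW}. Corrections that are not half-integers occur on $\RM^d$ for potentials of critical decay \cite{JNW}. Degenerate band edges and flat bands are known to produce infinitely many eigenvalues in various models \cite{HS,MPR}. Theorem~\ref{theo-type} identifies the exact obstruction for lattice operators.

\subsection{Strategy of proofs}

By the Birman-Krein formula, Levinson's theorem amounts to showing that the spectral shift function has bounded variation and to computing its jumps. The first input is an expansion of the free Green function in fractional powers and logarithms, valid up to the real axis. It comes from resolution of singularities. For scalar functions this method goes back to \cite{Ati,Jea}, and the idea of diagonalizing a matrix family after blow-ups is taken from \cite{KP}. The finiteness of the set of thresholds is known from \cite{GN}.

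The usual next step is to invert the expansion order by order \cite{JK,JN}, which requires knowing its coefficients. This is avoided here. The trivial bound $\|(z-H)^{-1}\|\leq1/\im z$ forces the perturbation determinant to have a leading term, whose exponent is the jump. A determinant inequality expresses this exponent through the growth rates of the Green matrices of $H$ and $H_0$. The deterministic part of the multiplicative ergodic theorem \cite{Rue} and a duality argument then turn growth rates into dimensions of spaces of resonances. The sharp decay result has a separate proof, based on a bootstrap in the spirit of \cite{Agm} and a Schur complement.

\medskip

\noindent{\bf Notations:} The Fourier transform is $\hat\psi(k)=\sum_xe^{\imath kx}\psi(x)$ and $dk$ is normalized. The position operator is $X$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The trace norm is $\|\cdot\|_1$, and $\Dd$ is the space of finitely supported vectors. For finite $\Lambda\subset\ZM^d$, $\Pi$ is the projection onto $\ell^2(\Lambda,\CM^L)$. Near a real energy $\tau$ we write $w=z-\tau$. A \emph{half-disc} is a set $\{0<|w|<\delta,\ \im w\geq0\}$.

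\section{Analysis of the periodic Hamiltonian}

\subsection{Energy bands}\label{sec-bands}

For a smooth matrix-valued function $u$ on $\TM^d$ and $\im z>0$ set
$$
g_u(z)\;=\;\int_{\TM^d}dk\;\TR\bigl(u(k)\,(z-h(k))^{-1}\bigr)\,.
$$
The choice $u=\hat v'\hat v^*$ gives the matrix element $\langle v|(z-H_0)^{-1}|v'\rangle$.

\begin{defini}
$H_0$ is of finite type at $\tau\in\RM$ if there is a finite set $F\subset\TM^d$ such that $g_u(\tau+\imath\eps)$ stays bounded as $\eps\downarrow0$ for every smooth $u$ vanishing near $F$. It is of finite type if this holds at every $\tau$.
\end{defini}

A \emph{point at energy} $\tau$ is a $k_0$ such that $\tau$ is an eigenvalue of $h(k_0)$. It is \emph{unsplit} if, for $k$ near $k_0$, the matrix $h(k)$ has only one eigenvalue $\Ee(k)$ near $\tau$, of any multiplicity. Then $\Ee$ and its eigenprojection $p(k)$ are analytic. The point is \emph{regular} if moreover $\nabla\Ee(k_0)\neq0$. A point is \emph{conical} if $\|(\tau-h(k))^{-1}\|\leq C|k-k_0|^{-1}$ near $k_0$. It is \emph{non-degenerate} if it is regular, or conical, or an unsplit critical point with invertible Hessian.

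Near a regular point one can use $\Ee$ as a coordinate, and $\int f(t)(z-t)^{-1}dt=\int f'(t)\ln(z-t)\,dt$ is bounded for a test function $f$. Hence $H_0$ is of finite type at $\tau$ whenever all but finitely many points at energy $\tau$ are regular. This is the case if all of them are non-degenerate, or if $L=1$ and the critical points of $h$ are isolated.

\subsection{Expansion of the free resolvent}

\begin{proposi}\label{prop-exp}
There are a finite set $\Tt\subset\RM$ and integers $q\geq1$, $r\geq3$, depending only on $H_0$, with the following property. For each $\tau\in\RM$ there is a half-disc on which every $g_u$ is $C^1$ and
\begin{equation}\label{eq-exp}
g_u(z)=\sum_{a,l}c_{a,l}(u)\,w^a(\ln w)^l+e_u(z)\,,\qquad
|e_u|+|w|\,|e_u'|\leq C\|u\|_{C^r}|w|^3\,.
\end{equation}
The sum runs over $a\in q^{-1}\ZM\cap[-1,3]$ and $0\leq l\leq d$, and the $c_{a,l}$ are distributions of order at most $r$. If $\tau\notin\Tt$, only the terms $1,w,w^2$ occur.
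\end{proposi}

\begin{proof}
Hironaka's theorem is used in the form stated in \cite{Ati}. Let $F\not\equiv0$ be real analytic near a point of $\RM^d$. Then there is a proper analytic map $\sigma$ from a $d$-dimensional manifold onto a neighborhood of that point, which is an isomorphism over $\{F\neq0\}$, such that $F\circ\sigma$ is a monomial times a non-vanishing function in suitable coordinates around each point.

{\bf (i) Reduction to monomials.} Fix $\tau$. Consider more generally $\int dy\,|J|\TR(u(z-h)^{-1})$, with $J\not\equiv0$ analytic and $u$ supported near a given point. We claim that this is a finite sum of functions holomorphic near $\tau$, multiples of $1/w$, and integrals
\begin{equation}\label{eq-elem}
\int_{\RM_+^d}dy\;\frac{f(y)}{w\pm y^\alpha}\,,\qquad \alpha\neq0\,,
\end{equation}
with $f$ smooth and compactly supported on the closed orthant. All terms are to depend linearly on $u$, with $\|f\|_{C^n}\leq C_n\|u\|_{C^n}$. The class of integrals considered is stable under partitions of unity and under the substitutions $\sigma$.

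First let $h$ be scalar. If $h\equiv\tau$, the integral is a multiple of $1/w$. Otherwise resolve $F=(h-\tau)J$. In each chart $h\circ\sigma-\tau$ is $y^\alpha$ times a non-vanishing function. For $\alpha=0$ the contribution is holomorphic near $\tau$. For $\alpha\neq0$, the modulus of the non-vanishing factor can be absorbed into one coordinate. The analytic function $(J\circ\sigma)\det\sigma'$ has a constant sign on each open orthant, so its modulus is smooth on each closed one. This gives \eqref{eq-elem}.

Now proceed by induction on $L$. Let $h^\circ$ be the traceless part of $h$. If $h^\circ\equiv0$ we are in the scalar case. Otherwise resolve $F=\TR((h^\circ)^2)\geq0$, so that $F\circ\sigma$ is $y^{2\alpha}$ times a non-vanishing function. The entries of $h^\circ\circ\sigma$ are $O(|y^\alpha|)$, hence $h^\circ\circ\sigma=y^\alpha b(y)$ with $b$ analytic, Hermitian, traceless and $b(0)\neq0$. Thus $b(0)$ has at least two distinct eigenvalues. The Riesz projections of $b$ split $h\circ\sigma$ analytically into smaller Hermitian blocks, and the claim follows.

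{\bf (ii) The monomial integrals.} Replacing $w$ by $e^{-\imath\pi}w$ if necessary, it suffices to treat the sign $+$ for $|\arg w|\leq\pi$. For $|\arg w|<\pi$ and small $c>0$, Mellin inversion gives
$$
\int_{\RM_+^d}\frac{f(y)\,dy}{w+y^\alpha}=\int_{\re s=c}\frac{ds}{2\imath\sin\pi s}\;w^{s-1}\,\tilde f(s)\,,
\qquad \tilde f(s)=\int_{\RM_+^d}f(y)\,y^{-s\alpha}\,dy\,.
$$
Let $n=5+5\max_i\alpha_i$. Integration by parts yields
$$
\tilde f(s)=(-1)^{nd}\prod_{i=1}^d\prod_{j=1}^n\frac1{j-s\alpha_i}\int_{\RM_+^d}\Bigl(\prod_{i}y_i^{\,n-s\alpha_i}\Bigr)\,\partial_1^n\cdots\partial_d^nf\;dy\,.
$$
Therefore $\tilde f$ is meromorphic on $0<\re s\leq5$. Its poles have order at most $d$ and lie in $q^{-1}\ZM$, where $q$ is a common multiple of the non-zero $\alpha_i$. For $|\im s|\geq1$ one has $|\tilde f(s)|\leq C\|f\|_{C^{nd}}|s|^{-5}$ and $|w^{s}/\sin\pi s|\leq C|w|^{\re s}$, the latter up to $|\arg w|=\pi$. Move the contour to $\re s=4+\frac1{2q}$. The residues give the sum in \eqref{eq-exp}. The remaining integral can be differentiated three times in $w$ and obeys the bound on $e_u$.

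{\bf (iii) Uniformity.} Steps (i) and (ii) give \eqref{eq-exp} at each $\tau$, with $q$ and $r$ depending on $\tau$. They also show that $g_u$ is $C^3$ on the half-disc, with local bounds $C\|u\|_{C^r}$. Cover the spectrum of $H_0$ by finitely many of the corresponding discs and let $\Tt$ be the set of their centers. At all other $\tau$, \eqref{eq-exp} is Taylor's formula.
\end{proof}

The terms with $a<0$, or with $a=0<l$, will be called \emph{singular}. On the ray $w=\imath\eps$ they are unbounded and have pairwise different rates of growth. Hence $H_0$ is of finite type at $\tau$ if and only if all singular coefficients $c_{a,l}$ have finite support. This is automatic for $\tau\notin\Tt$.

\section{Scattering by a localized perturbation}

The operator $V$ has \emph{finite range} if $V=\Pi V\Pi$ for some finite $\Lambda$. It has \emph{decay rate} $\beta$ if $\langle X\rangle^{\beta/2}V\langle X\rangle^{\beta/2}$ is bounded. Set $\kappa=r+d+1$ and $\beta_0=2\kappa+d+1$. In Sections~\ref{sec-Green} to \ref{sec-res} an energy $\tau$ is fixed and one of the following is assumed.

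\begin{itemize}
\item[(A)] $V=\Pi V\Pi$ has finite range. In this case $W=\Pi$.
\item[(B)] $H_0$ is of finite type at $\tau$ and $V$ has decay rate $\beta_0$. In this case $W=\langle X\rangle^{-\kappa}$.
\end{itemize}
In both cases $V=WUW$ with a self-adjoint trace class operator $U$.

\subsection{Green function}\label{sec-Green}

Set $G_0(z)=W(z-H_0)^{-1}W$ and $G(z)=W(z-H)^{-1}W$. The resolvent identity gives
\begin{equation}\label{eq-res}
(1-UG_0)^{-1}=1+UG\,,\qquad G=(1-G_0U)^{-1}G_0\,.
\end{equation}
The $(x,y)$ entries of $(z-H_0)^{-1}$ are functions $g_u$ with $\|u\|_{C^r}\leq C\langle x\rangle^r\langle y\rangle^r$. Thus \eqref{eq-exp} can be summed in trace norm:
$$
G_0(z)=M_0(w)+e(w)\,,\qquad M_0(w)=\sum_{a,l}A_{a,l}\,w^a(\ln w)^l\,,\qquad \|e\|_1+|w|\,\|e'\|_1\leq C|w|^3\,.
$$
The singular coefficients $A_{a,l}$ have finite rank. This is clear in case (A). In case (B), $\langle y|A_{a,l}|y'\rangle$ depends only on the $r$-jets of $\widehat{Wy}$ and $\widehat{Wy'}$ at finitely many points.

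The function $M_0$ is holomorphic on a sector $\{0<|w|<\delta,\,-1<\arg w<\pi+1\}$. It is \emph{tame} in the sense of Appendix~\ref{app-tame}. The relevant property of tame functions is that they have a leading term, valid in the whole sector.

\begin{lemma}\label{lem-model}
Let $D_0=\det(1-UM_0)$ and $M=M_0(1-UM_0)^{-1}$. Then $D_0\not\equiv0$, and $D_0$ and $D_0M$ are tame. Moreover $\|(1-UM_0)^{-1}\|\leq C/|w|$ in the sector, and
$$
G(\tau+\imath\eps)=M(\imath\eps)+O(\eps)\,.
$$
\end{lemma}

\begin{proof}
The maps $B\mapsto\det(1-B)$ and $B\mapsto\det(1-B)(1-B)^{-1}$ are entire on the trace class \cite[Ch.~5]{Sim}. Along a direction of finite rank they are polynomials of degree at most that rank. For the second map this follows from the first, because its matrix elements are $\det(1-B+|y'\rangle\langle y|)-\det(1-B)$. So $D_0$ and $D_0(1-UM_0)^{-1}$ are polynomials in the singular monomials, with coefficients that are entire functions of the monomials with $a>0$. Hence they are tame.

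On the ray $w=\imath\eps$, \eqref{eq-res} gives $\|(1-UG_0)^{-1}\|\leq C/\eps$. Since $e=O(\eps^3)$, the operator $1-UM_0$ is invertible there and its inverse obeys the same bound. In particular $D_0\not\equiv0$. By Lemma~\ref{lem-tame}, $\|(1-UM_0)^{-1}\|$ is comparable to a function of $|w|$ alone, so the bound extends to the sector. Finally $G-M=(1-G_0U)^{-1}e\,(1-UM_0)^{-1}$ is $O(\eps)$ on the ray.
\end{proof}

\subsection{The scattering phase and the time delay}

The following facts hold for every trace class $V$ \cite[Ch.~8]{Yaf}. The perturbation determinant $D(z)=\det(1-V(z-H_0)^{-1})$ and the spectral shift function $\xi$ are related by
$$
\ln D(z)=\int\frac{\xi(E)\,dE}{E-z}\,,\qquad \xi(E)=\frac1\pi\arg D(E+\imath0)\,.
$$
The function $\xi$ has compact support and increases with $V$. The scattering matrix satisfies $\det S_E=e^{-2\pi\imath\xi(E)}$ almost everywhere, where $S_E=1$ off the absolutely continuous spectrum. The time delay at energy $E$ and the total time delay are
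$$
\TR(T_E)=\frac1\imath\,\partial_E\ln\det S_E=-2\pi\,\xi'(E)\,,\qquad \TR(T)=\int dE\;\TR(T_E)\,.
$$
Here $\xi'$ is the classical derivative, so jumps do not contribute. The first quantity is the trace of $-\imath S_E^{-1}\partial_ES_E$ whenever $S_E-1$ is differentiable in trace norm. The definition therefore agrees with that of \cite{BS}.

\begin{proposi}\label{prop-phase}
The function $\xi$ is $C^1$ on a punctured neighborhood of $\tau$, and $\xi'$ is integrable there. There is $a_\tau\in q^{-1}\ZM$ such that
$$
\xi(\tau+0)-\xi(\tau-0)=-a_\tau\,,\qquad |D(\tau+\imath\eps)|=\eps^{a_\tau+o(1)}\,.
$$
\end{proposi}

\begin{proof}
One has $D=\det(1-UG_0)=D_0\det(1-B)$ with $B=(1-UM_0)^{-1}Ue$. Lemma~\ref{lem-model} and Cauchy's estimate give $\|B\|_1+|w|\|B'\|_1\leq C|w|^2$ on a half-disc. By Lemma~\ref{lem-tame}, $D_0=w^{a_\tau}(\Xi(\ln w)+O(|w|^\eta))$ with a polynomial $\Xi\neq0$ and $\eta>0$, and Cauchy's estimate applies to this error term too. So $D$ is $C^1$ and has no zeros on a half-disc, where
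$$
D=w^{a_\tau}\,\Xi(\ln w)\,(1+o(1))\,,\qquad
\frac{D'}{D}=\frac{a_\tau}w+\frac{\Xi'(\ln w)}{w\,\Xi(\ln w)}+O(|w|^{\eta-1})\,.
$$
The argument of $\Xi(\ln w)$ converges as $w\to0$, so the first formula gives the jump and the asymptotics of $|D|$. Furthermore $\Xi'/\Xi=\deg\Xi/\ln w+O(|\ln w|^{-2})$ has an imaginary part of order $|\ln w|^{-2}$. For real $w$ this yields $\xi'=O(|w|^{-1}|\ln w|^{-2})$, which is integrable.
\end{proof}

\subsection{Threshold resonances}\label{sec-res}

Let $K$ be either $H_0$ or $H$, and $G_K$ its Green function. Throughout this section $z=\tau+\imath\eps$. For $\phi\in\ell^2$ set
$$
Q_\eps(\phi)\;=\;\eps^{-1}\|(z-K)\phi\|^2\;=\;\eps\,\|\phi\|^2+\eps^{-1}\|(\tau-K)\phi\|^2\,.
$$

\begin{defini}
For $0<s<1$, let $\Rr_s=\Rr_s(K,\tau)$ be the space of sequences that are pointwise limits, as $\eps\downarrow0$, of vectors $\phi_\eps\in\ell^2$ with $Q_\eps(\phi_\eps)=O(\eps^s)$. The weighted number of resonances seen on $\Lambda$ is
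$$
\rho^\Lambda_\tau(K)\;=\;\int_0^1ds\;\bigl(\dim\Pi\Rr_s-\dim\Pi\Ker(K-\tau)\bigr)\,.
$$
The same expression without $\Pi$ is denoted by $\rho_\tau(K)$.
\end{defini}

The spaces $\Rr_s$ decrease with $s$ and contain $\Ker(K-\tau)$. A resonance is thus counted with a weight equal to the value of $s$ at which it leaves $\Rr_s$. For instance, a smooth cut-off at distance $\eps^{-1/2}$ shows that the constant sequence lies in $\Rr_{1/2}$ for the Laplacian on $\ZM$.

For a finite $\Lambda$ write $\Pi G_K(z)\Pi=R(\eps)-\imath P(\eps)$, with self-adjoint matrices $R(\eps)$ and $P(\eps)\geq0$ acting on $\Ran\Pi$.

\begin{lemma}\label{lem-Lyap}
There are an orthonormal basis $(e_j)$ of $\Ran\Pi$ and numbers $\gamma_j\in q^{-1}\ZM\cap[0,1]$ such that, for each $\eta>0$ and all small $\eps$,
\begin{equation}\label{eq-Lyap}
\eps^{\eta}\Delta_\eps\;\leq\;1+P(\eps)\;\leq\;\eps^{-\eta}\Delta_\eps\,,\qquad \Delta_\eps=\sum_j\eps^{-\gamma_j}|e_j\rangle\langle e_j|\,.
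\end{equation}
Moreover $|\det(1+\imath\Pi G_K\Pi)|=\eps^{-\sum_j\gamma_j+o(1)}$.
\end{lemma}

\begin{proof}
We use \cite[Proposition~1.3]{Rue} in the following form. Let $B_n$ be positive definite matrices with $B_n\leq CB_{n-1}$, such that $\lim\frac1n\ln\|\wedge^jB_n\|$ exists for each $j$. Then $B_n^{1/n}$ converges, and $\frac1n\ln\langle y|B_n|y\rangle\to\gamma$ for each eigenvector $y$ of the limit with eigenvalue $\exp\gamma$.

Take $B_n=1+P(e^{-n})$. The spectral theorem gives $P(\eps')\leq\max(\eps/\eps',\eps'/\eps)P(\eps)$. This verifies the first hypothesis and allows interpolation between the values $e^{-n}$. By Lemma~\ref{lem-model}, $\TR\wedge^j(1+P(\eps))$ is comparable to the same expression with $G_K$ replaced by $M$ (or $M_0$). The latter is a quotient of tame functions on the ray. Hence the limits exist and lie in $q^{-1}\ZM$.

We obtain a basis with $\langle e_j|1+P|e_j\rangle=\eps^{-\gamma_j+o(1)}$ and $\det(1+P)=\eps^{-\sum\gamma_j+o(1)}$. The bounds $0\leq P\leq1/\eps$ give $0\leq\gamma_j\leq1$. The positive matrix $\Delta_\eps^{-1/2}(1+P)\Delta_\eps^{-1/2}$ has trace and determinant $\eps^{o(1)}$. So all its eigenvalues are $\eps^{o(1)}$, which is \eqref{eq-Lyap}.

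Next, $|\partial_t\frac{x}{x^2+t^2}|\leq\frac1{x^2+t^2}$ implies $\pm R(\eps)\leq1+\int_\eps^1P(t)\,dt/t$. Since $\Delta_t\leq\Delta_\eps$ for $t\geq\eps$, it follows from \eqref{eq-Lyap} that $B=(1+P)^{-1/2}R(1+P)^{-1/2}$ has norm at most $\eps^{-\eta}$, for every $\eta>0$ and small $\eps$. As $\det(1+\imath\Pi G_K\Pi)=\det(1+P)\det(1+\imath B)$ with $B=B^*$, the last claim follows.
\end{proof}

\begin{lemma}\label{lem-dual}
Let $s\in(0,1)\setminus q^{-1}\ZM$. Then $\dim\Pi\Rr_s=\#\{j:\gamma_j>s\}$. For each $\psi\in\Rr_s$ there are $\phi_\eps\in\ell^2$ such that, for small $\eps$,
\begin{equation}\label{eq-quasi}
Q_\eps(\phi_\eps)\leq\eps^s\,,\qquad\|\Pi W(\phi_\eps-\psi)\|\leq\eps^{s/2}\,.
\end{equation}
If $\tau\notin\Tt$, then $\rho^\Lambda_\tau(K)=0$.
\end{lemma}

\begin{proof}
For $v\in\Dd$ let $p_\eps(v)=\eps\|(z-K)^{-1}v\|^2$, so that $p_\eps(Wy)=\langle y|P(\eps)|y\rangle$ for $y\in\Ran\Pi$. Lemma~\ref{lem-Lyap} applies to arbitrarily large $\Lambda$. Hence $1+p_\eps(v)=\eps^{-\gamma(v)+o(1)}$ with some $\gamma(v)\in q^{-1}\ZM$. The set $\Dd_s=\{v\in\Dd:\gamma(v)<s\}$ is a subspace, and $\Dd_s\cap\Ran\Pi$ is spanned by the $We_j$ with $\gamma_j<s$.

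We claim that $\Rr_s$ is the annihilator of $\Dd_s$ in the space of all sequences. The Cauchy-Schwarz inequality gives $|\langle v|\phi\rangle|^2\leq p_\eps(v)Q_\eps(\phi)$, so $\Rr_s$ annihilates $\Dd_s$. Conversely, let $\psi$ annihilate $\Dd_s$. Then $u=\Pi W\psi$ is a combination of the $e_j$ with $\gamma_j>s$. Set
$$
y=(1+P(\eps))^{-1}u\,,\qquad \phi_\eps=\eps\,\bigl((K-\tau)^2+\eps^2\bigr)^{-1}Wy\,.
$$
Then $\Pi W\phi_\eps=u-y$, and by \eqref{eq-Lyap}
$$
Q_\eps(\phi_\eps)+\|y\|^2=\langle y|1+P|y\rangle=\langle u|(1+P)^{-1}|u\rangle\leq\eps^s\,.
$$
This is \eqref{eq-quasi}. Letting $\Lambda$ grow slowly enough as $\eps\downarrow0$ shows that $\psi\in\Rr_s$, and the claim is proved. A linear form on $\Ran\Pi$ that vanishes on $\Dd_s\cap\Ran\Pi$ extends to a linear form on $\Dd$ that vanishes on $\Dd_s$. This gives the dimension formula.

If $\tau\notin\Tt$, then $M_0$ is a polynomial and $M$ is meromorphic at $w=0$. By Lemma~\ref{lem-model} and the spectral theorem, $P(\eps)=\eps^{-1}\Pi WP_\tau W\Pi+O(1)$, where $P_\tau$ projects onto $\Ker(K-\tau)$. So $\dim\Pi\Ker(K-\tau)$ of the $\gamma_j$ equal $1$ and the others vanish.
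\end{proof}

Since $\re(\imath G_K)\geq0$, both $(1+\imath G_K)^{-1}$ and $Y_K=(1+\imath G_K)^{-1}G_K$ have norm at most $1$. Write $Y_0$ and $Y$ for the two operators $Y_K$. From \eqref{eq-res} one obtains
\begin{equation}\label{eq-Y}
(1-G_0U)(1+\imath G)=(1+\imath G_0)(1-Y_0U)\,,\qquad Y=(1-Y_0U)^{-1}Y_0\,,\qquad (1-Y_0U)^{-1}=1+YU\,.
\end{equation}

\begin{lemma}\label{lem-B}
In case {\rm(B)} the following holds for large $\Lambda$ and small $\eps$:
\begin{equation}\label{eq-apriori}
\|Y_K(1-\Pi)\|_1\leq\tfrac12\,,\qquad \|W\phi\|\leq2\,Q_\eps(\phi)^{1/2}+2\,\|\Pi W\phi\|\quad\text{for all }\phi\in\ell^2\,.
\end{equation}
Furthermore $\Pi$ is injective on $\Rr_s$, and the elements of $\Rr_s$ are polynomially bounded solutions of $K\psi=\tau\psi$. In particular $\rho_\tau(K)=\rho_\tau^\Lambda(K)$.
\end{lemma}

\begin{proof}
Let $\Pi'$ be a finite rank projection such that the singular $A_{a,l}$ vanish on $\Ran(1-\Pi')$. Then $G_0(1-\Pi')\to A_{0,0}(1-\Pi')$ in trace norm, so
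$$
\limsup_{\eps\downarrow0}\|Y_0(1-\Pi)\|_1\;\leq\;\|\Pi'(1-\Pi)\|_1+\|A_{0,0}(1-\Pi')(1-\Pi)\|_1\,.
$$
This is small for large $\Lambda$. As $Y=(1+YU)Y_0$, the first bound follows for both $K$.

Let $B=(1+\imath G_K)^{-1}W(z-K)^{-1}$. The inequality $-\im G_K\leq\re(1+\imath G_K)$ gives $\eps BB^*\leq\re\,(1+\imath G_K)^{-1}\leq1$. Since $(1-\imath Y_K)W\phi=B(z-K)\phi$, we get
$$
\|W\phi\|\leq Q_\eps(\phi)^{1/2}+\|Y_KW\phi\|\leq Q_\eps(\phi)^{1/2}+\|\Pi W\phi\|+\tfrac12\|W\phi\|\,.
$$
Now let $\phi_\eps\to\psi\in\Rr_s$ as in the definition. Then $W\phi_\eps$ is bounded and converges weakly to $W\psi$, so $\|W\psi\|\leq2\|\Pi W\psi\|$. Passing to the limit in $(K-\tau)\phi_\eps\to0$ gives $K\psi=\tau\psi$.
\end{proof}

\begin{proposi}\label{prop-jump}
In case {\rm(A)}, and in case {\rm(B)} for large $\Lambda$,
$$
a_\tau\;=\;\dim\Pi\Ker(H-\tau)-\dim\Pi\Ker(H_0-\tau)+\rho^\Lambda_\tau(H)-\rho^\Lambda_\tau(H_0)\,.
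$$
\end{proposi}

\begin{proof}
By \eqref{eq-Y}, $D\det(1+\imath G)=\det(1+\imath G_0)\det(1-Y_0U)$. The last factor and its inverse $\det(1+YU)$ are both bounded by $e^{\|U\|_1}$. Furthermore
$$
\det(1+\imath\Pi G_K\Pi)=\det(1+\imath G_K\Pi)=\det(1+\imath G_K)\det\bigl(1-\imath Y_K(1-\Pi)\bigr)\,.
$$
Here the last factor equals $1$ in case (A), and has modulus in $[\frac12,2]$ in case (B). So $|D|$ is comparable to $|\det(1+\imath\Pi G_0\Pi)|/|\det(1+\imath\Pi G\Pi)|$. By Lemmas~\ref{lem-Lyap} and \ref{lem-dual}, these two determinants grow with the exponents $\sum_j\gamma_j=\int_0^1\dim\Pi\Rr_s\,ds$ of $H_0$ and $H$. Now compare with Proposition~\ref{prop-phase}.
\end{proof}

\subsection{Levinson's theorem}

\begin{theo}\label{theo-finite}
Let $H_0$ be any periodic Hamiltonian with real analytic symbol and let $V=\Pi V\Pi$ have finite range. Then $\TR(T_E)$ is integrable, and the difference $P_{\rm pp}(H)-P_{\rm pp}(H_0)$ of the projections onto the point spectra has finite rank. Its trace $N$ satisfies
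$$
\frac1{2\pi}\,\TR(T)\;+\;N\;=\;-\sum_{\tau\in\Tt}\bigl(\rho^\Lambda_\tau(H)-\rho^\Lambda_\tau(H_0)\bigr)\,.
$$
Each term of the sum is independent of $\Lambda$ and lies in $q^{-1}\ZM$. If $H_0$ has no flat band, $N$ is the number of eigenvalues of $H$, counted with multiplicity.
\end{theo}

\begin{proof}
Case (A) applies at every $\tau$. By Proposition~\ref{prop-phase} and compactness, $\xi$ is $C^1$ outside a finite set and $\xi'$ is integrable. As $\xi$ has compact support, the integral of $\xi'$ and the jumps add up to zero. Thus
\begin{equation}\label{eq-sum}
\frac1{2\pi}\,\TR(T)+\sum_{\tau\in\RM}a_\tau=0\,.
\end{equation}
The eigenspaces of $H$ and $H_0$ at $\tau$ have the same intersection with $\Ker\Pi$. So the difference of the two eigenprojections has finite rank and trace $\dim\Pi\Ker(H-\tau)-\dim\Pi\Ker(H_0-\tau)$. For $\tau\notin\Tt$ the free Green function is bounded, so $\tau$ is not an eigenvalue of $H_0$. Lemma~\ref{lem-dual} and Proposition~\ref{prop-jump} then give $a_\tau=\dim\Ker(H-\tau)$, which is non-zero for only finitely many $\tau$. Inserting Proposition~\ref{prop-jump} into \eqref{eq-sum} gives the formula. The terms do not depend on $\Lambda$ because $a_\tau$ does not.
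\end{proof}

\begin{theo}\label{theo-type}
The following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $H_0$ is of finite type.
\item[{\rm(ii)}] For every $V$ with decay rate $\beta_0$, the operator $H$ has a finite number $N$ of eigenvalues, $\TR(T_E)$ is integrable, and \eqref{eq-Lev} holds.
\item[{\rm(iii)}] For both potentials $V=\pm e^{-|X|}$, the operator $H$ has finitely many eigenvalues outside $\Tt$ and $\TR(T_E)$ is integrable.
\end{itemize}
\end{theo}

\begin{proof}
(i)$\Rightarrow$(ii) Case (B) applies at every $\tau$, so \eqref{eq-sum} holds. By Lemma~\ref{lem-B} all eigenspaces are finite dimensional, and $\Pi$ may be dropped in Proposition~\ref{prop-jump}. The operator $H_0$ has no eigenvalue, since by translation invariance it would have infinite multiplicity. The proof now ends as before.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i) Let $\xi_\pm$ be the spectral shift functions of the two potentials. Case (B) applies at every $\tau\notin\Tt$. Hence, outside $\Tt$, the functions $\xi_\pm$ are locally absolutely continuous apart from finite jumps at eigenvalues. So (iii) implies that $\xi_+$ and $\xi_-$ are bounded.

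Suppose that $H_0$ is not of finite type at $\tau$. Then some singular coefficient $c_{a,l}$ has infinite support. The form $(v,v')\mapsto c_{a,l}(\hat v'\hat v^*)$ then has infinite rank on $\Dd$. Indeed, smooth functions supported in $n$ disjoint open sets give an invertible diagonal $n\times n$ matrix, and they can be approximated in $C^r$ by trigonometric polynomials.

Among the singular coefficients whose forms have infinite rank, choose the one with the fastest growing monomial. Call the form $\mathsf c$ and the monomial $\omega(w)$. The forms belonging to faster monomials vanish on a subspace of finite codimension, on which $\mathsf c$ still has infinite rank. For any $n$, one finds inductively $v_1,\dots,v_n$ in this subspace with $\mathsf c(v_i,v_i)\neq0$ and $\mathsf c(v_i,v_j)=0$ for $i\neq j$. Let $\Pi'$ project onto their span. On $\Ran\Pi'$,
$$
\Pi'(\tau+\imath\eps-H_0)^{-1}\Pi'=\omega(\imath\eps)\,(B+o(1))
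$$
with $B$ invertible. So the $n$ eigenvalues $g_j$ of this matrix, which lie in the lower half-plane, tend to infinity.

Choose $\lambda>0$ with $\lambda\Pi'\leq e^{-|X|}$. The perturbations $\pm\lambda\Pi'$ have the determinants $\prod_j(1\mp\lambda g_j)$. By monotonicity of the spectral shift function, the Poisson integral of $\xi_+-\xi_-$ at $\tau+\imath\eps$ is at least
$$
\frac1\pi\sum_{j=1}^n\bigl(\arg(1-\lambda g_j)-\arg(1+\lambda g_j)\bigr)\,,
$$
with principal arguments. This tends to $n$ as $\eps\downarrow0$. Since $n$ is arbitrary, $\xi_+-\xi_-$ is unbounded, a contradiction.
\end{proof}

\subsection{Non-degenerate bands}

Let $\Ss_\tau$ be the space of solutions of $H\psi=\tau\psi$ with $\hat\psi\in L^1(\TM^d)$, and set
$$
m_\tau=\dim\bigl(\Ss_\tau/\Ker(H-\tau)\bigr)\,.
$$

\begin{theo}\label{theo-nondeg}
Let $d\geq2$, let $V$ have decay rate $\beta_0$, and let all points at energy $\tau$ be non-degenerate. Then $\rho_\tau(H_0)=0$ and $\rho_\tau(H)=c_d\,m_\tau$. One has $m_\tau=0$ unless $d\leq4$ and there is a local extremum at energy $\tau$, or $d=2$ and there is a conical point. If all points at all energies are non-degenerate, then \eqref{eq-Morse} holds.
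\end{theo}

\begin{proof}
We are in case (B). The statement on $H_0$ is the case $V=0$, for which $\Ss_\tau=\{0\}$. Note that $\|V\chi\|+\|\widehat{V\chi}\|_{C^2}\leq C\|W\chi\|\leq C'\|\chi\|_\infty$ for any sequence $\chi$. Near unsplit critical points, $y$ denotes Morse coordinates for $\Ee$.

{\bf (i) $\Rr_s\subset\Ss_\tau$.} We may assume $s\notin q^{-1}\ZM$. The set of $k$ for which $h(k)$ has an eigenvalue within $t$ of $\tau$ has measure $O(t|\ln t|)$, as one checks for each kind of point. Hence, for $z=\tau+\imath\eps$,
$$
\|(z-h)^{-1}\|_{L^2}^2\leq C\eps^{-1}|\ln\eps|\,,\qquad\|(z-h)^{-1}\|_{L^1}\leq C|\ln\eps|^2\,.
$$
Let $\psi\in\Rr_s$ and take $\phi_\eps$ as in \eqref{eq-quasi} with $\Lambda$ large. For $\chi=\phi_\eps-\phi_{\eps'}$ with $\eps/2\leq\eps'\leq\eps$ one has $Q_\eps(\chi)\leq C\eps^s$, and $\|W\chi\|\leq C\eps^{s/2}$ by \eqref{eq-apriori}. The identity $(z-H_0)\chi=(z-H)\chi+V\chi$ now gives $\|\hat\chi\|_{L^1}\leq C\eps^{s/2}|\ln\eps|^2$. Summing over dyadic scales, $\hat\phi_\eps$ converges in $L^1$. The limit belongs to $\Rr_s$ and agrees with $\psi$ on $\Lambda$. By Lemma~\ref{lem-B} it is $\psi$, and $\psi\in\Ss_\tau$.

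{\bf (ii) Structure of $\Ss_\tau$.} Let $\psi\in\Ss_\tau$ and $v=V\psi$, so that $\hat\psi=(\tau-h)^{-1}\hat v$. Near a conical point $|\hat\psi|\leq C|k-k_0|^{-1}$. Near an unsplit point,
$$
\hat\psi=\frac{b}{\tau-\Ee}+O(1)\,,\qquad b=p\,\hat v\in C^2\,.
$$
Integrability forces $b=0$ at the regular points of $\{\Ee=\tau\}$, so $\hat\psi$ is bounded near them. At a saddle, $\Ee-\tau=|y_+|^2-|y_-|^2$. The function $b$ vanishes on the null cone, which spans $\RM^d$, so $|\nabla b|\leq C|y|$. The distance from $y$ to the cone is at most $|\Ee-\tau|/|y|$. Thus $|b|\leq C|\Ee-\tau|$, and $\hat\psi$ is bounded again.

At a local extremum, $|\tau-\Ee|=|y|^2$. For $d\geq5$ it follows that $\psi\in\ell^2$. For $d=3,4$ one has $\psi\in\ell^2$ exactly when $b$ vanishes at all local extrema at energy $\tau$. For $d=2$ integrability forces $b(0)=0$, so $|\hat\psi|\leq C/|y|$. This proves the statement on the vanishing of $m_\tau$, and with (i) the theorem for $d\geq5$.

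{\bf (iii) Quasi-modes.} For $\psi\in\Ss_\tau$ we set $\phi_\eps=\psi-\chi$, so that $(\tau-H)\phi_\eps=V\chi-(\tau-H_0)\chi$.

For $d=2,4$, let $\hat\chi$ be the restriction of $\hat\psi$ to the balls of radius $\eps$ around the extremal and conical points. Then $\|\phi_\eps\|^2\leq C|\ln\eps|$, while $\|(\tau-H_0)\chi\|$ and $\|\hat\chi\|_{L^1}$ are $O(\eps)$. So $Q_\eps(\phi_\eps)=O(\eps|\ln\eps|)$ and $\Rr_s=\Ss_\tau$ for all $s<1$.

For $d=3$, let $\theta$ equal $1$ on $[0,1]$, $-1$ on $(1,2]$ and $0$ elsewhere. Let $\hat\chi$ be the sum over the extrema of $\theta(|y|/\sqrt\eps)\,b/(\tau-\Ee)$. Then $\|\phi_\eps\|^2\leq C\eps^{-1/2}$ and $\|(\tau-H_0)\chi\|^2\leq C\eps^{3/2}$. Since $\int\theta(|y|/\sqrt\eps)|y|^{-2}dy=0$, a first order Taylor estimate in the Fourier integral gives $|\chi(x)|\leq C\langle x\rangle\eps$. Hence $\|V\chi\|\leq C\eps$ and $Q_\eps(\phi_\eps)=O(\eps^{1/2})$. So $\Rr_s=\Ss_\tau$ for $s\leq\frac12$.

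{\bf (iv) $d=3$ and $s>\frac12$.} Let $\psi\in\Rr_s$ and take $\phi_\eps$ from (i), so that $\widehat{V\phi_\eps}\to\hat v$ uniformly. Suppose that $b(0)\neq0$ at some extremum, and put $f_\eps=(z-H)\phi_\eps$. On the ball $|y|^2\leq\eps$,
$$
0<c\leq|p\,\widehat{V\phi_\eps}|\leq2\eps|\hat\phi_\eps|+|\hat f_\eps|\,.
$$
Squaring and integrating gives $\eps^{3/2}\leq C\eps\,Q_\eps(\phi_\eps)\leq C\eps^{1+s}$, which is false for small $\eps$. By (ii), $\Rr_s=\Ker(H-\tau)$. Thus $\rho_\tau(H)=c_dm_\tau$ in all cases, and \eqref{eq-Morse} follows from Theorem~\ref{theo-type}.
\end{proof}

\begin{rem}{\rm
For $L=1$, step (ii) bounds $m_\tau$ by the number of local extrema at energy $\tau$ if $d=3,4$, and by twice that number if $d=2$. In the setting of \cite{BS}, each band edge therefore carries at most one resonance. Note that for $d=3$ a simple zero of $\hat v$ at the extremum already produces an eigenvector, whereas \cite[Section~3.2]{BS} asks for a zero of order two.}
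\end{rem}

\subsection{Potentials of minimal decay}

If $\xi$ is continuous outside a finite set and has one-sided limits, let $\TR(T)$ denote the sum of the increments of the phase $-2\pi\xi$ of $\det S_E$ over the intervals of continuity. This extends the previous definition, and \eqref{eq-sum} still holds with $-a_\tau$ the jump of $\xi$ at $\tau$.

\begin{theo}\label{theo-sharp}
Let $d\geq3$ and $L=1$, and let $h=\Ee$ be a Morse function. Let $V$ be a real potential with $|V(x)|\leq C\langle x\rangle^{-\beta}$ for some $\beta>d$. Then $N$ is finite, $\xi$ is continuous except for finitely many jumps, and \eqref{eq-Morse} holds.
\end{theo}

\begin{proof}
We may assume $\beta=d+3\eta$ with $0<\eta<\frac13$. Set $W=\langle X\rangle^{-\beta/2}$ and $U=VW^{-2}$, and define $G_0$ as before. Then $U$ is bounded and $\langle x\rangle^\eta W(x)$ is square summable. Fix $\tau$. We use the H\"older classes $\Cc_\mu$ and the integrals $I_f(z)=\int dk\,f/(z-\Ee)$ of Appendix~\ref{app-sing}.

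{\bf (i) Continuity.} The $\Cc_0$ norm of $e^{\imath kx}$ is $O(\langle x\rangle^\eta)$. By Lemma~\ref{lem-sing}, $G_0$ is therefore continuous in Hilbert-Schmidt norm on the closed upper half-plane. Also $\TR(UG_0)=I_1(z)\sum_xV(x)$ is continuous. So $D=\det_2(1-UG_0)\,e^{-\TR(UG_0)}$ is continuous. It vanishes at $\tau$ exactly when $A(\tau)$ has a kernel, where $A(z)=1-UG_0(z)$.

{\bf (ii) The kernel.} Let $A(\tau)y=0$. Put $v=Wy$ and define $\psi$ by $W\psi=G_0(\tau)y$. Then $y=UW\psi$, $v=V\psi$ and $\hat v\in C^\eta$. The number $\langle y|G_0(\tau)|y\rangle=\langle W\psi|U|W\psi\rangle$ is real. Hence $\hat v$ vanishes on the closure $\Sigma$ of the regular part of $\{\Ee=\tau\}$.

Suppose that $\hat v\in C^\alpha$ with $0<\alpha<1$, and let $\varrho$ be as in Appendix~\ref{app-sing}. Then $|\hat v/(\tau-\Ee)|$ is bounded by $C\varrho^{-2}$ near the local extrema at energy $\tau$, and by $C+C\varrho^{-1}\dist(k,\Sigma)^{\alpha-1}$ elsewhere. It lies in $L^p$ for $p<\min(\frac32,\frac1{1-\alpha})$. By dominated convergence $\hat\psi=\hat v/(\tau-\Ee)$, so $\psi\in\Ss_\tau$, and also $G_0(\tau)^*y=W\psi$. The same convergence shows that each $\psi\in\Ss_\tau$ arises in this way. Thus
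$$
\Ker A(\tau)=UW\Ss_\tau\,,\qquad \Ker A(\tau)^*=W\Ss_\tau\,,
$$
and both spaces have the same finite dimension as $\Ss_\tau$.

The Hausdorff-Young inequality gives $\psi\in\ell^{p'}$ for $1/p'<\min(\frac13,\alpha)$. By H\"older's inequality, $\sum_x\langle x\rangle^{\alpha'}|V(x)\psi(x)|$ is finite for $\alpha'<3\eta+d\min(\frac13,\alpha)$. After finitely many iterations, $\hat v\in C^{1+\eta}$.

It follows that $\hat\psi\in C^\eta$ near regular points. At a saddle at energy $\tau$, both $\hat v$ and $\nabla\hat v$ vanish. Rescaled from the shell $\varrho\sim t$ to the unit shell, $\hat v$ therefore has $C^{1+\eta}$ norm $O(t^{1+\eta})$, and division by $\tau-\Ee$ gives an element of $\Cc_1$. With cut-off functions $\chi_{k_0}$ at the local extrema $k_0$ at energy $\tau$, we obtain
\begin{equation}\label{eq-struct}
\hat\psi\;\in\;\sum_{k_0}\hat v(k_0)\,\frac{\chi_{k_0}}{\tau-\Ee}\;+\;\Cc_1\,.
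\end{equation}
Choose a basis $\psi_1,\dots,\psi_{m+n}$ of $\Ss_\tau$ whose last $n$ elements span $\Ker(H-\tau)$, so that $m=m_\tau$. For $d\geq5$, \eqref{eq-struct} shows that $m=0$. For $d=3,4$ it shows that $\hat\psi_j\in\Cc_1$ for $j>m$, and that the vectors $(\hat v_j(k_0))_{k_0}$, $j\leq m$, are linearly independent.

{\bf (iii) The Schur complement.} Let $J_1$ and $J_2$ be isometries from $\CM^{m+n}$ onto the kernels of $A(\tau)$ and $A(\tau)^*$. Put $B=A(z)+J_2J_1^*$ and $\delta A=A(z)-A(\tau)$. Near $\tau$, $B$ is invertible and has a continuous non-zero determinant. Two applications of the resolvent identity give
$$
D=\det B\;\det(1-J_1^*B^{-1}J_2)=\det B\;\det\bigl(J_2^*\,\delta A\,J_1-J_2^*\,\delta A\,B^{-1}\delta A\,J_1\bigr)\,.
$$
Now $(G_0(z)-G_0(\tau))y_j=-w\,W(z-H_0)^{-1}\psi_j$, and similarly for the adjoint. After a change of bases, $D$ is therefore a continuous non-vanishing function times $w^{m+n}\det F$, where
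$$
F_{ij}=I_{f_{ij}}(z)+O(|w|\,t_i\,t_j)\,,\qquad f_{ij}=(\tau-\Ee)\,\overline{\hat\psi_i}\,\hat\psi_j\,.
$$
Here $t_j$ is any common bound for the norms of $W(z-H_0)^{-1}\psi_j$ and $W(\bar z-H_0)^{-1}\psi_j$. By Lemma~\ref{lem-sing} one can take $t_j=C|w|^{-1/2}$ if $d=3$ and $j\leq m$, and $t_j=C|w|^{-1/8}$ in all other cases.

Let $\omega(w)=w^{-1/2}$ for $d=3$ and $\omega(w)=-\ln w$ for $d\geq4$. Lemma~\ref{lem-sing} gives the following estimates, uniformly on a half-disc.

\begin{itemize}
\item If $i,j>m$, then $f_{ij}\in\Cc_0$ for $d=3,4$ and $f_{ij}\in\Cc_2$ for $d\geq5$. So $F_{ij}\to\langle\psi_i|\psi_j\rangle$.
\item If exactly one index exceeds $m$, then $f_{ij}\in\Cc_1$. So $F_{ij}=o(|\omega|^{1/2})$.
\item If $i,j\leq m$, only the explicit terms of \eqref{eq-struct} contribute at order $\omega$. In Morse coordinates, a maximum contributes a positive multiple of $\overline{\hat v_i(k_0)}\hat v_j(k_0)$ times
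$$
\int_0^1\frac{t^{d-3}\,dt}{w+t^2}=(c+o(1))\,\omega(w)\,,\qquad c>0\,.
$$
A minimum contributes the same with $e^{-\imath\pi}w$ in place of $w$. This block of $F$ is thus $\omega\,(B_++\imath B_-+o(1))$ for $d=3$, and $\omega\,(B_++B_-+o(1))$ for $d=4$. Here $B_\pm\geq0$ and $B_++B_->0$, so both leading matrices are invertible.
\end{itemize}
Consequently $D=(c'+o(1))\,w^{m+n}\omega(w)^m$ with $c'\neq0$. The real zeros of $D$ are therefore isolated, hence finite in number. At $\tau$ the function $\xi$ has one-sided limits and $a_\tau=n+c_dm$. Now \eqref{eq-sum} is \eqref{eq-Morse}.
\end{proof}

\begin{rem}{\rm
The value $\beta=d$ cannot be included. Let $V=\lambda W^2$ with $W=\langle X\rangle^{-d/2}$, and let $E$ vary in a compact interval of non-critical energies inside the band. Short range scattering theory \cite{Agm,Yaf} shows that $G_0=G_0(E+\imath0)$ is bounded and that $S_E=1-2\pi\imath\lambda Z(1-\lambda G_0)^{-1}Z^*$, where $\pi Z^*Z=-\im G_0$. For small $\lambda\neq0$ one has $\re\,(1-\lambda G_0)^{-1}\geq\frac12$. On the other hand, $\TR(Z^*Z)$ is the density of states times $\sum_x\langle x\rangle^{-d}=\infty$. So $S_E-1$ is not trace class and $\det S_E$ is undefined.}
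\end{rem}

\subsection{Examples}

\begin{exam}{\rm
The Laplacian on $\ZM^2$ has only non-degenerate points. So does the honeycomb lattice, whose bands $\pm|1+e^{\imath k_1}+e^{\imath k_2}|$ meet in two conical points. In both cases Theorem~\ref{theo-nondeg} gives $\frac1{2\pi}\TR(T)+N=-\sum_\tau m_\tau$. The saddle points contribute nothing, and a resonance at the Dirac energy counts like a bound state.}
\end{exam}

\begin{exam}\label{exam-frac}{\rm
Let $\Ee(k)=\bigl(\sum_j(1-\cos k_j)\bigr)^n$ with $2n>d\geq5$, and let $V=\lambda|0\rangle\langle0|$ with $\lambda\neq0$. By Theorem~\ref{theo-nondeg}, only $\tau=0$ can give a correction. Take $\Lambda=\{0\}$. Then $|\im G_0(\imath\eps)|$ is comparable to $\eps^{d/2n-1}$, while $G=G_0/(1-\lambda G_0)$ stays bounded. Lemmas~\ref{lem-Lyap} and \ref{lem-dual} give $\rho_0^\Lambda(H_0)=1-\frac d{2n}$ and $\rho_0^\Lambda(H)=0$. Hence
$$
\frac1{2\pi}\,\TR(T)+N\;=\;1-\frac d{2n}\,.
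$$
The right side takes every rational value in $(0,1)$.}
\end{exam}

\begin{exam}{\rm
The band $\Ee(k)=(\cos k_1+\cos k_2-1)^2$ attains its minimum on a curve. If $u\geq0$ is positive at some point of that curve, then $|g_u(\imath\eps)|\geq c\,\eps^{-1/2}$. So $H_0$ is not of finite type. Levinson's theorem holds for all finite range perturbations of this operator, but fails for one of the potentials $\pm e^{-|x|}$.}
\end{exam}

\appendix

\section{Expansions in powers and logarithms}\label{app-tame}

On the sector $\{0<|w|<\delta,\,-1<\arg w<\pi+1\}$ put $\zeta=w^{1/q}$ and $\ell=\ln w$. A function with values in a Banach space is \emph{tame} if, for small $\delta$, it has the form
$$
f(w)=\zeta^{-m}\,\Phi(\zeta,\zeta\ell,\dots,\zeta\ell^d)
$$
with $m\in\ZM$ and $\Phi$ holomorphic near $0\in\CM^{d+1}$. Sums and products of tame functions are tame. On the ray $w=\imath\eps$ one has $\bar\zeta=e^{-\imath\pi/q}\zeta$ and $\bar\ell=\ell-\imath\pi$. So the complex conjugate of a scalar tame function agrees there with a tame function.

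\begin{lemma}\label{lem-tame}
If $f\not\equiv0$ is tame, then $f(w)=w^a\bigl(\Xi(\ln w)+O(|w|^{1/2q})\bigr)$ with $a\in q^{-1}\ZM$ and a polynomial $\Xi\neq0$. In particular, $\|f(w)\|$ is comparable to $|w|^a\,|\ln|w||^{\deg\Xi}$ for small $w$ in the sector.
\end{lemma}

\begin{proof}
Expanding $\Phi$ into homogeneous polynomials gives $\zeta^mf=\sum_{j\geq0}\zeta^j\,\Xi_j(\ell)$. The $\Xi_j$ are polynomials with $\|\Xi_j(\ell)\|\leq C^{j+1}|\ell|^{dj}$ for $|\ell|\geq1$. If $\Xi_j$ is the first non-zero one, the sum of all later terms is $O(|\zeta|^{j+1}|\ell|^{d(j+1)})$.
\end{proof}

\section{A singular integral near critical points}\label{app-sing}

Let $\Ee$ be a Morse function, $\tau\in\RM$ and $0<\eta<1$. Let $\varrho(k)$ be the distance from $k$ to the critical points at energy $\tau$, with $\varrho=1$ if there are none. The space $\Cc_\mu$ consists of the functions with
$$
|f(k)|\leq C\varrho(k)^{-\mu}\,,\qquad |f(k)-f(k')|\leq C\varrho(k)^{-\mu-\eta}|k-k'|^\eta\quad\text{for }|k-k'|\leq\tfrac12\varrho(k)\,.
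$$
The best constant $C$ is the norm $\|f\|$. These spaces increase with $\mu$. One has $\Cc_\mu\Cc_{\mu'}\subset\Cc_{\mu+\mu'}$ and $\Ee-\tau\in\Cc_{-2}$.

\begin{lemma}\label{lem-sing}
For $f\in\Cc_\mu$ with $\mu<d$, the integral $I_f(z)=\int dk\,f(k)/(z-\Ee(k))$ extends continuously to a half-disc at $\tau$. If $\mu<d-2$, it also extends continuously to $w=0$, and $|I_f|\leq C\|f\|$. If $\mu>d-2$, then $|I_f|\leq C\|f\|\,|w|^{(d-2-\mu)/2}$.
\end{lemma}

\begin{proof}
The Plemelj-Privalov theorem \cite{Mus} states that the Cauchy transform of a compactly supported H\"older function is continuous up to the real axis and bounded in terms of the H\"older norm. Together with the coarea formula, it handles the part of $f$ supported away from the critical points at energy $\tau$.

Near such a point use Morse coordinates, in which $\Ee-\tau$ is a quadratic form $\mathsf q$, and a dyadic partition of unity. The shell of radius $t=2^{-j}$ contributes
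$$
t^{d-2-\mu}\,J_j(w/t^2)\,,\qquad J_j(\lambda)=\int\frac{f_j(y)\,dy}{\lambda-\mathsf q(y)}\,.
$$
The $f_j$ have H\"older norm $O(\|f\|)$ and are supported in a fixed shell, on which $\nabla\mathsf q\neq0$. So $J_j$ is continuous on the closed upper half-plane and $|J_j(\lambda)|\leq C\|f\|/(1+|\lambda|)$. Summing $t^{d-2-\mu}\min(1,t^2/|w|)$ over the dyadic values of $t$ gives all the claims.
\end{proof}

\end{document}
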